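\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\referenza}{}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem \referenza}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\delbar}{\overline\partial}
\newcommand{\SL}{\mathrm{SL}}

\title[Polynomial relations for complex threefolds]{Polynomial relations among the cohomological invariants of compact complex threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

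\begin{document}

\begin{abstract}
We prove that the multiplicities of the zigzags in the double complex of a connected compact complex threefold satisfy polynomial relations that do not follow from linear ones. This answers in the negative the polynomial part of a question of J.~Stelzig. The relations involve only the first Betti number, some Hodge numbers, and one Bott-Chern number. For one pair of invariants we determine the whole ideal of relations.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the non-linear constraints on the Betti, Hodge, and Bott-Chern numbers of compact complex manifolds. All manifolds are assumed to be connected.

The double complex of forms on a compact complex manifold is a direct sum of squares and zigzags \cite{khovanov-qi, stelzig-structure}, and each of the above numbers counts zigzags of certain shapes. D.~Angella and N.~Tardini \cite{angella-tardini} used zigzags to bound the Bott-Chern and Aeppli numbers by the Hodge numbers: they follow a zigzag until it ends at a Dolbeault class, and then they count the possible ends. We count in the same spirit, but after restricting to a fibre of the algebraic reduction, where there are very few holomorphic forms at which a zigzag can end.

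\medskip

A relation is \emph{universal} if it holds for all manifolds of a given dimension. For compact K\"ahler manifolds, D.~Kotschick and S.~Schreieder \cite{kotschick-schreieder} proved that the universal linear relations among Hodge numbers are the expected ones. M.~Paulsen and S.~Schreieder \cite{paulsen-schreieder} then showed that there are no further polynomial relations, answering a question of J.~Koll\'ar. In fact, they realize every formal Hodge diamond modulo every integer. See \cite{vdb-paulsen} for positive characteristic.

For general compact complex manifolds, J.~Stelzig \cite{stelzig-linear} determined the universal linear relations among Hodge, Betti, and Chern numbers, and began the study of the relations among all zigzag multiplicities. In \cite[Question 2.9]{stelzig-survey}, he asks whether all the universal linear, respectively polynomial, relations are consequences of the known ones. In dimension at least three, the known relations are linear: they come from conjugation, from duality, and from the behaviour at the corners of the Hodge diamond. (Connectedness is essential for the polynomial question. If disjoint unions are allowed, it reduces to the linear one.)

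We show that the answer to the polynomial question is negative. Set
$$ \lambda(X) \;:=\; b_1(X)-2\,h^{1,0}_{BC}(X) \;, \qquad \nu(X) \;:=\; h^{1,0}_{\delbar}(X)-h^{1,0}_{BC}(X) \;. $$
Each of these is the multiplicity of a single zigzag, see Lemma \ref{lem:zigzags}. We first bound $\lambda$ in terms of the algebraic dimension $a(X)$.

\renewcommand{\referenza}{\ref{thm:bound}}
\begin{thm*}
Let $X$ be a compact complex manifold of dimension $n$ with $a(X)\geq n-2$. Then $\lambda(X)\leq 2\,(n-a(X))$.
\end{thm*}

In dimension three, many zigzags of one shape then exclude many zigzags of another shape. The resulting relation is optimal.

\renewcommand{\referenza}{\ref{thm:main} and Corollary \ref{cor:question}}
\begin{thm*}
Every compact complex threefold satisfies
$$ \lambda\,(\lambda-1)\,(\lambda-2)\,(\lambda-3)\,(\lambda-4)\cdot h^{3,0}_{\delbar}\,\big(h^{3,0}_{\delbar}-1\big) \;=\; 0 \;. $$
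This relation generates the ideal of universal polynomial relations between $\lambda$ and $h^{3,0}_{\delbar}$ in dimension three. It is not a consequence of the universal linear relations among zigzag multiplicities.
\end{thm*}

The last assertion holds whatever the complete list of linear relations is, so it is independent of the linear part of the question.

Compact complex surfaces satisfy $\lambda(\lambda-1)=0$. By studying the periods of holomorphic $1$-forms, we prove that threefolds with enough non-closed holomorphic $1$-forms obey the same relation.

\renewcommand{\referenza}{\ref{thm:second}}
\begin{thm*}
Every compact complex threefold satisfies
$$ \lambda\,(\lambda-1)\cdot\nu\,(\nu-1)\,(\nu-2)\,(\nu-3) \;=\; 0 \;. $$
\end{thm*}

Both $\lambda$ and $\nu$ are unbounded on threefolds, and $\lambda$ is still unbounded when $\nu=3$. Finally, we show in Proposition \ref{prop:higher} that in dimension at least four these two pairs of invariants satisfy no relation. We do not decide whether other non-linear relations exist in those dimensions.

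\medskip

The facts on algebraic reductions behind Theorem \ref{thm:bound} are classical, see \cite{kawai} and \cite[\S\S3, 12]{ueno}. We include proofs in the form that we need. Non-closed holomorphic $1$-forms on threefolds of positive algebraic dimension were studied by M.~Brunella \cite{brunella}, which is the closest earlier work to Section \ref{sec:second}. The examples are variations on known constructions, credited in Section \ref{sec:examples}. Our contribution consists of the relations, their sharpness, and the comparison between $\nu$ and $\lambda$.

\section{Preliminaries and notations}

Let $X$ be a compact complex manifold of dimension $n$. We write $h^{p,q}$ for $h^{p,q}_{\delbar}$. The Bott-Chern cohomology is $(\ker\partial\cap\ker\delbar)/\operatorname{im}\partial\delbar$, so $h^{1,0}_{BC}(X)$ is the dimension of the space of closed holomorphic $1$-forms. Pluriharmonic functions on $X$ are constant. Hence these forms and their conjugates span a subspace of $H^1(X;\C)$ of dimension $2h^{1,0}_{BC}(X)$, and $\lambda(X)$ is its codimension. The numbers $\lambda$, $\nu$, and $h^{p,0}$ are bimeromorphic invariants.

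By \cite{khovanov-qi, stelzig-structure}, the double complex of forms on $X$ is a direct sum of squares and of finitely many zigzags, and the multiplicity of each shape of zigzag is well defined. Zigzags of length one are called \emph{dots}.

\begin{lem}\label{lem:zigzags}
The numbers $\lambda(X)$, $\nu(X)$, and $h^{n,0}(X)$ are the multiplicities of the zigzag $(1,0)\to(1,1)\leftarrow(0,1)$, of the zigzag $(1,0)\to(2,0)$, and of the dot at $(n,0)$, respectively.
\end{lem}

\begin{proof}
Squares do not contribute to cohomology. On a zigzag we have $\partial\delbar=0$, so a zigzag meeting the bidegree $(0,0)$ contains a constant function and is a dot. Thus a zigzag meeting total degree one is a connected piece of
$$ \xymatrix@R=12pt@C=14pt{
(2,0) & & (1,1) & & (0,2) \\
& (1,0) \ar[ul]^{\partial} \ar[ur]_{\delbar} & & (0,1) \ar[ul]^{\partial} \ar[ur]_{\delbar} &
} $$
The pieces containing a non-zero closed element of degree one are the two dots in degree one and $(1,0)\to(1,1)\leftarrow(0,1)$. Each of them contributes $1$ to $b_1$, and each of the two dots has multiplicity $h^{1,0}_{BC}$. The pieces containing a non-zero $\delbar$-closed element of bidegree $(1,0)$ are the dot at $(1,0)$ and $(1,0)\to(2,0)$. This proves the first two claims. Finally, a holomorphic $n$-form $\Omega=\partial\eta$ vanishes, because $\int_X\Omega\wedge\overline\Omega=\int_X d(\eta\wedge\overline\Omega)=0$. So only dots contribute to $h^{n,0}$.
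\end{proof}

We use the following facts on a compact complex surface $F$, see \cite[Chapter IV, \S2]{bhpv}. Holomorphic $1$-forms on $F$ are closed, and $b_1(F)-2h^{1,0}(F)\in\{0,1\}$. If $b_1(F)$ is odd, then $b^+(F)=2h^{2,0}(F)$.

\medskip

After replacing $X$ by a modification, there is an \emph{algebraic reduction} $f\colon X\to B$, see \cite[\S3]{ueno}. It is a surjective holomorphic map with connected fibres onto a projective manifold of dimension $a=a(X)$, and every meromorphic function on $X$ is pulled back from $B$. We denote by $B^0$ the Zariski-open set of regular values, and we set $X^0:=f^{-1}(B^0)$ and $F_b:=f^{-1}(b)$. We write $F$ for a fibre over $B^0$, and $k:=n-a$ for its dimension.

Let $D$ be an irreducible hypersurface of $B$ contained in $B\setminus B^0$. Some component $E$ of the divisor $f^{-1}(D)$ maps onto $D$. Near a general point of $E$ and near its image, there are coordinates $x$ on $X$ and $w$ on $B$ such that
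\begin{equation}\label{eq:normal}
D \;=\; \{w_1=0\} \;, \qquad f(x) \;=\; (x_1^m,x_2,\dots,x_a) \quad\text{for some } m\geq1 \;.
\end{equation}

\section{An upper bound in algebraic codimension at most two}

In this section, we bound $\lambda$ by restricting to the fibres of the algebraic reduction.

\begin{thm}\label{thm:bound}
Let $X$ be a compact complex manifold of dimension $n$ with $a(X)\geq n-2$. Then $\lambda(X)\leq 2\,(n-a(X))$.
\end{thm}

\begin{rmk}
There is no bound when $a(X)=n-3$: multiply the quotients of $\SL(2,\C)$ in Section \ref{sec:examples} by $\PP^{n-3}$.
\end{rmk}

We need three lemmas.

\begin{lem}\label{lem:independent}
Fix $p\geq1$. There is $b\in B^0$ such that the elements of a basis of $H^0(F_b,\Omega^p_{F_b})$ are linearly independent at some point of $F_b$. In particular, $h^{p,0}(F_b)\leq\binom kp$.
\end{lem}

\begin{proof}
Let $\mathcal F:=\Lambda^p\Omega^1_{X/B}$ and $\mathcal E:=f_*\mathcal F$. By Grauert's theorems, $\mathcal E$ is coherent, and over a dense Zariski-open subset of $B^0$ it is a vector bundle, say of rank $h$, with fibres $H^0(F_b,\Omega^p_{F_b})$. Since $B$ is projective, there are a line bundle $A$ and global sections $e_1,\dots,e_h$ of $\mathcal E\otimes A$ which form a basis at the general point of $B$.

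View the $e_j$ as sections of $\mathcal F\otimes f^*A$, and suppose that they are dependent at every point of $X^0$. After reordering, $e_1,\dots,e_r$ are independent at the general point and $e_{r+1}=\sum_{j\leq r}g_je_j$ for some $r<h$. Locally on $X$, the sheaf $\mathcal F$ modulo torsion embeds in a free sheaf. So, by Cramer's rule, the $g_j$ are meromorphic on the whole of $X$. They are therefore pulled back from $B$, which contradicts the choice of the $e_j$. Hence the $e_j$ are independent on a dense open subset of $X^0$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:fibre}
If $k\leq2$, then $h^{1,0}(F)\leq k$ and $b_1(F)\leq 2k$. If $k=2$ and $h^{1,0}(F)=2$, then $b_1(F)=4$ and the cup product $\Lambda^4H^1(F;\C)\to H^4(F;\C)$ is an isomorphism.
\end{lem}

\begin{proof}
The smooth fibres are diffeomorphic to each other and $h^{1,0}(F)=\lfloor b_1(F)/2\rfloor$. So we may take for $F$ the fibre given by Lemma \ref{lem:independent} with $p=1$. Then $h^{1,0}(F)\leq k$, and the only case left to discuss is $k=h^{1,0}(F)=2$. Here a basis $\varphi_1,\varphi_2$ satisfies $\varphi_1\wedge\varphi_2\neq0$. The closed real $(1,1)$-form $i\varphi_1\wedge\overline\varphi_1+i\varphi_2\wedge\overline\varphi_2$ has positive self-intersection, and it is orthogonal to the real parts of the holomorphic $2$-forms. Hence $b^+(F)>2h^{2,0}(F)$. So $b_1(F)$ is even, that is, $b_1(F)=4$. The last claim holds because $\int_F\varphi_1\wedge\varphi_2\wedge\overline\varphi_1\wedge\overline\varphi_2>0$.
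\end{proof}

\begin{lem}\label{lem:restriction}
The restriction map $H^1(X;\R)\to H^1(F;\R)$ has rank at least $\lambda(X)$.
\end{lem}

\begin{proof}
Let $\alpha$ be in the kernel. Since $X^0\to B^0$ is a smooth bundle with connected fibres, we have $\alpha|_{X^0}=f^*\beta$ for some $\beta\in H^1(B^0;\R)$. In the coordinates \eqref{eq:normal}, a small circle in the variable $x_1$ bounds a disc in $X$, and it maps to $m$ times a meridian of $D$. So $\beta$ vanishes on the meridians of all the hypersurfaces in $B\setminus B^0$. These meridians normally generate the kernel of the surjection $\pi_1(B^0)\to\pi_1(B)$, whence $\beta$ extends to $B$. Since $\pi_1(X^0)\to\pi_1(X)$ is surjective, we get $\alpha\in f^*H^1(B;\R)$.

As $B$ is projective, $\alpha$ is then the class of the real part of a closed holomorphic $1$-form. Such classes form a subspace of codimension $\lambda(X)$, which therefore contains the kernel.
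\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:bound})]
By Lemmas \ref{lem:restriction} and \ref{lem:fibre}, we have $\lambda(X)\leq b_1(F)\leq2k$.
\end{proof}

\section{A polynomial relation for threefolds}

We now specialize to dimension three. The optimality statements rely on the examples of Section \ref{sec:examples}.

\begin{thm}\label{thm:main}
Let $X$ be a compact complex threefold with $\lambda(X)\geq5$. Then $a(X)=0$, and
$$ h^{1,0}(X)\leq3 \;, \qquad h^{2,0}(X)\leq3 \;, \qquad h^{3,0}(X)\leq1 \;. $$
The polynomials $R\in\Q[u,v]$ such that $R(\lambda,h^{3,0})=0$ on every compact complex threefold are exactly the multiples of
$$ P(u,v) \;:=\; u\,(u-1)\,(u-2)\,(u-3)\,(u-4)\cdot v\,(v-1) \;. $$
\end{thm}

\begin{proof}
If $a(X)\geq1$, then $\lambda(X)\leq4$ by Theorem \ref{thm:bound}. So $a(X)=0$, and Lemma \ref{lem:independent}, with $B$ a point, gives $h^{p,0}(X)\leq\binom3p$. In particular, $P(\lambda,h^{3,0})=0$ on every threefold.

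By Table \ref{table}, each of the seven lines forming $\{P=0\}$ contains infinitely many pairs $(\lambda,h^{3,0})$ realized by threefolds. A polynomial $R$ as in the statement thus vanishes on these lines, and is divisible by $P$.
\end{proof}

Consider the polynomial ring over $\Q$ with one variable for each shape of zigzag supported in $\{0,\dots,n\}^2$. Let $I_n$ be the ideal of the polynomials that vanish on the multiplicities of every compact complex manifold of dimension $n$. Let $I_n^{\mathrm{lin}}\subseteq I_n$ be the ideal generated by the elements of $I_n$ of degree at most one.

\begin{cor}\label{cor:question}
The ideal $I_3$ is not prime, and $I_3\neq I_3^{\mathrm{lin}}$. More precisely, the relation $P(\lambda,h^{3,0})$ belongs to $I_3\setminus I_3^{\mathrm{lin}}$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:zigzags}, $\lambda$ and $h^{3,0}$ are two of the variables, and $P(\lambda,h^{3,0})\in I_3$. None of its seven factors lies in $I_3$, since both $\lambda$ and $h^{3,0}$ are unbounded on threefolds. On the other hand, $I_3^{\mathrm{lin}}$ is the ideal of a non-empty affine subspace, so it is prime.
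\end{proof}

\begin{rmk}
For $m\geq6$, no threefold has $(\lambda,h^{3,0})\equiv(5,2)$ modulo $m$. So the realization theorem of \cite{paulsen-schreieder} does not extend to zigzag multiplicities. Theorem \ref{thm:main} also restricts the Hodge and Betti numbers alone: a threefold with $h^{3,0}\geq2$ has $b_1\leq2h^{1,0}+4$.
\end{rmk}

\section{Examples}\label{sec:examples}

The threefolds in Table \ref{table} are described below. The parameters $r$, $b_1(\Gamma)$, and $g$ can be taken arbitrarily large. We denote by $C_g$ a curve of genus $g$. The two rows containing products follow from the K\"unneth formula, since a primary Kodaira surface has $b_1=3$ and $h^{1,0}=h^{2,0}=1$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
threefold & $\lambda$ & $\nu$ & $h^{3,0}$ \\
\midrule
twistor space of $\#^r(S^1\times S^3)$ & $r$ & $0$ & $0$ \\
$\SL(2,\C)/\Gamma$ & $b_1(\Gamma)$ & $3$ & $1$ \\
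\midrule
$C_g\,\times$ two-dimensional torus & $0$ & $0$ & $g$ \\
$C_g\,\times$ primary Kodaira surface & $1$ & $0$ & $g$ \\
$X_2$ & $2$ & $0$ & $\geq g-3$ \\
$X_3$ & $3$ & $0$ & $\geq g-5$ \\
$X_4$ & $4$ & $0$ & $\geq g-5$ \\
\midrule
$Y$ & $0$ & $\geq2^{g-1}(2^g-1)$ & $\geq g$ \\
\bottomrule
\end{tabular}
\medskip
\caption{The multiplicities $\lambda$, $\nu$, and $h^{3,0}$ on some threefolds.}
\label{table}
\end{table}

\subsection{Threefolds with large $\lambda$}
The manifold $\#^r(S^1\times S^3)$ is conformally flat, so its twistor space is a complex threefold \cite{ahs}, with $b_1=r$. It is covered by rational curves on which the cotangent bundle is $\mathcal O(-2)\oplus\mathcal O(-1)^{\oplus2}$. Hence it has no non-zero holomorphic forms of positive degree, and $\lambda=r$.

Let $\Gamma\subset\SL(2,\C)$ be a cocompact lattice. By \cite{millson}, $b_1(\Gamma)$ can be arbitrarily large. The holomorphic forms on $\SL(2,\C)/\Gamma$ are the right-invariant ones, so $h^{p,0}=\binom3p$. No non-zero holomorphic $1$-form is closed, because the Lie algebra is perfect. Since $\SL(2,\C)$ is simply connected, we get $\lambda=b_1(\Gamma)$ and $\nu=3$. In particular, the three bounds in Theorem \ref{thm:main} are attained.

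\subsection{Threefolds with large $h^{3,0}$}
We modify a construction of A.~Blanchard \cite{blanchard}. For $(c,d)\in\C^2$, consider the section
$$ \sigma_{c,d} \;:=\; \big(c\,\zeta_0+\overline d\,\zeta_1,\; d\,\zeta_0-\overline c\,\zeta_1\big) $$
of $W:=\mathcal O(1)^{\oplus2}$ over $\PP^1$. It has no zeros unless $c=d=0$. So these sections trivialize $W$ as a real vector bundle, and those with $c,d\in\Z[i]$ form a lattice $\Lambda$ in every fibre.

Let $\pi\colon C_g\to\PP^1$ be a double cover, and set $X_4:=\pi^*W/\Lambda$. It is diffeomorphic to $C_g\times T^4$, so $b_1(X_4)=2g+4$.

Choose a coordinate disc $\{|z|<2\}$ in $C_g$. Glue the parts of $X_4$ over this disc and over the complement of its centre by the translation by $\frac{\log z}{2\pi i}\,\sigma_{1,0}$, which is well defined modulo $\Lambda$. The resulting threefold $X_3$ is diffeomorphic to a principal $T^4$-bundle over $C_g$ with non-zero Euler class. So $b_1(X_3)=2g+3$.

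Next, let $\widetilde C$ be the curve $y^2=Q(\zeta^2)$, where $Q$ is a polynomial of degree $2g$ with simple non-zero roots, and let $\widetilde\pi:=\zeta=\zeta_1/\zeta_0$. The involution $(\zeta,y)\mapsto(-\zeta,-y)$ has no fixed points, and the quotient is a curve $C_g$. The involution of $W$ induced by $(\zeta_0,\zeta_1)\mapsto(\zeta_0,-\zeta_1)$ and by $\operatorname{diag}(1,-1)$ sends $\sigma_{c,d}$ to $\sigma_{c,-d}$. Together they give a free involution of $\widetilde\pi^*W/\Lambda$, whose quotient we call $X_2$. Taking invariants in $H^1(\widetilde C\times T^4;\R)$, we get $b_1(X_2)=2g+2$.

In the three cases, we have a submersion $\rho\colon X_j\to C_g$ with an exact sequence
$$ 0\to\rho^*K_{C_g}\to\Omega^1_{X_j}\to\rho^*W_j^*\to0 \;. $$
Here $W_3=W_4=\pi^*W$ has degree $4$, and $W_2$ is the descent of $\widetilde\pi^*W$, which has degree $2$. Since $W_j^*$ has no non-zero sections, every holomorphic $1$-form comes from $C_g$. Hence $\nu(X_j)=0$ and $\lambda(X_j)=j$. By the Riemann--Roch theorem,
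$$ h^{3,0}(X_j) \;=\; h^0\big(K_{C_g}\otimes\det W_j^*\big) \;\geq\; g-1-\deg W_j \;. $$

\subsection{Threefolds with large $\nu$}
Flat torus bundles are a well-known source of non-closed holomorphic $1$-forms, compare \cite{brunella}. Let $\mathfrak o\subset M_2(\R)$ be an order in an indefinite quaternion division algebra over $\Q$. Let $\Gamma\subset\SL(2,\R)$ be a torsion-free subgroup of finite index in the group of its units of norm one. The quotient of the upper half-plane $\mathfrak H$ by $\Gamma$ is a compact curve, whose genus $g$ can be made arbitrarily large. The lattice $\Lambda:=\mathfrak o\cdot(i,1)^t\subset\C^2$ is preserved by $\Gamma$. Let $\Gamma'$ be the intersection of the kernels of the characters $\Gamma\to\{\pm1\}$, and set
$$ Y \;:=\; \Gamma'\backslash\big(\mathfrak H\times\C^2/\Lambda\big) \;. $$

If $h$ is a modular form of weight one for $\Gamma'$, then $h(z)\,(dw_1-z\,dw_2)$ descends to $Y$, and it is closed only for $h=0$. The forms of weight one for $\Gamma$ with a given character $\Gamma\to\{\pm1\}$ are the sections of a theta characteristic on $\Gamma\backslash\mathfrak H$, and each theta characteristic arises from exactly one character. There are $2^{g-1}(2^g-1)$ odd theta characteristics \cite{mumford}, and each of them has a non-zero section. Hence $\nu(Y)\geq2^{g-1}(2^g-1)$.

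The group $\Gamma'$ contains hyperbolic elements, so it fixes no non-zero class in $H^1(\C^2/\Lambda;\R)$. Thus $H^1(Y;\R)$ comes from the base, and $\lambda(Y)=0$. Finally, $dw_1\wedge dw_2$ is invariant, so $h^{3,0}(Y)$ is the genus of $\Gamma'\backslash\mathfrak H$.

\section{A relation between two zigzags in degree one}\label{sec:second}

In this section, we compare the first two zigzags of Lemma \ref{lem:zigzags}.

\begin{thm}\label{thm:second}
Let $X$ be a compact complex threefold with $\lambda(X)\geq2$. Then $\nu(X)\leq3$, and $\nu(X)\leq1$ if $a(X)\geq1$. In particular, every compact complex threefold satisfies
$$ \lambda\,(\lambda-1)\cdot\nu\,(\nu-1)\,(\nu-2)\,(\nu-3) \;=\; 0 \;. $$
\end{thm}

\begin{rmk}
The bound $\nu\leq3$ is attained by $\SL(2,\C)/\Gamma$, and the threefolds $Y$ show that a hypothesis on $\lambda$ is needed. As in Corollary \ref{cor:question}, this relation does not lie in $I_3^{\mathrm{lin}}$. We do not know whether a threefold can have $\lambda=1$ and $\nu\geq4$.
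\end{rmk}

Suppose that $X$ is a threefold with $a(X)\in\{1,2\}$. Let $\V$ be the local system on $B^0$ with fibres $H^1(F_b;\C)$, and let $H_b\subset\V_b$ be the subspace of holomorphic $1$-forms. We have $H_b\cap\overline H_b=0$.

A holomorphic $1$-form $\varphi$ on $X$ is closed on the smooth fibres, since these are compact curves or surfaces. Set $s_\varphi(b):=[\varphi|_{F_b}]\in H_b$. In coordinates $z_j$ on $B^0$, we can write locally $d\varphi=\sum_jdz_j\wedge\xi_j$, where the restrictions $\xi_j|_{F_b}$ are well-defined holomorphic $1$-forms. Differentiating the periods of $\varphi$ by Stokes' theorem, we see that $s_\varphi$ is holomorphic and that, in a flat frame,
\begin{equation}\label{eq:derivative}
\frac{\partial s_\varphi}{\partial z_j}(b) \;=\; [\xi_j|_{F_b}] \;\in\; H_b \;.
\end{equation}
If $B$ is a curve, it follows that $\varphi$ is closed if and only if $s_\varphi$ is flat.

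To control $s_\varphi$ near the singular fibres, we use two facts from subanalytic geometry. They apply to $f$ because it is a real-analytic map between compact manifolds.
\begin{enumerate}
\item[(T)] Every subanalytic subset of $B$ has a finite partition into connected subanalytic sets over which $f$ is subanalytically trivial. This is Hardt's theorem, see \cite[Chapter 9]{vdd}.
\item[(V)] In a subanalytic family of subsets of $X$ of dimension at most $d$, parametrized by a subanalytic subset of $B$, the $d$-dimensional volumes are uniformly bounded. This follows from the Cauchy--Crofton formula, see \cite[Chapter 5]{yomdin-comte}.
\end{enumerate}
By (V), the smooth fibres of $f$ have uniformly bounded volume.

Let now $B$ be a curve. We say that a holomorphic section of a local system on $B^0$ is \emph{bounded} if, at each point of $B\setminus B^0$, its coordinates in a flat frame are bounded on a small slit disc centred there. This property passes to sub-systems containing the section, and to quotients.

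\begin{lem}\label{lem:bounded}
If $B$ is a curve, then every section $s_\varphi$ is bounded.
\end{lem}

\begin{proof}
Apply (T) to a slit disc $U$, and let $A\subset U$ be one of the pieces. Triangulate one fibre over $A$ subanalytically, and choose simplicial $1$-cycles forming a basis of its real homology. Transport them to the other fibres over $A$ by the trivialization. By (V), the resulting cycles have uniformly bounded length, so the periods of $\varphi$ along them are bounded on $A$. Their classes form a flat frame on the connected set $A$, which differs from a fixed flat frame on $U$ by a constant matrix. Since there are finitely many pieces, the claim follows.
\end{proof}

\begin{lem}\label{lem:line}
If $B$ is a curve, then the bounded holomorphic sections of a local system of rank one on $B^0$ form a space of dimension at most one.
\end{lem}

\begin{proof}
It suffices to show that a non-zero bounded section has no zeros in $B^0$. Let $g$ be its multivalued coordinate in a flat frame. Then $dg/g$ is a single-valued meromorphic form on $B^0$. Near a point of $B\setminus B^0$, write $g=z^{\mu}g_0$ with $\mu\in\C$ and $g_0$ single-valued. By boundedness, $g_0$ has at most a pole at $0$. Changing $\mu$ by an integer, we may assume that $g_0$ is holomorphic with $g_0(0)\neq0$, and then boundedness gives $\operatorname{Re}\mu\geq0$. So $dg/g$ is meromorphic on $B$, and its residues have non-negative real part. The residue is a positive integer at each zero of $g$ in $B^0$. By the residue theorem, there are no such zeros.
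\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:second})]
If $a(X)=0$, then $\nu(X)\leq h^{1,0}(X)\leq3$ by Lemma \ref{lem:independent}. If $a(X)=3$, then $X$ is Moishezon and $\nu(X)=0$. We prove that $\nu(X)\leq1$ in the two remaining cases.

\medskip

\noindent\emph{The case $a(X)=2$.}
The Hermitian form $i\int_F s\wedge\overline t$ on $\V$ is flat, and it is positive on each $H_b$. By \eqref{eq:derivative}, the function $b\mapsto i\int_{F_b}\varphi\wedge\overline\varphi$ is plurisubharmonic on $B^0$. It is bounded by (V), so it extends to $B$ and is constant. Therefore, if $\varphi$ vanishes on one smooth fibre, it vanishes on all of them. By Lemma \ref{lem:fibre}, such forms make up a subspace of codimension at most one in $H^0(X,\Omega^1_X)$.

It remains to see that these forms are closed. On $X^0$ we have $\varphi=f^*\psi$, with $\psi$ holomorphic on $B^0$. In the coordinates \eqref{eq:normal}, write $\psi=\psi_1dw_1+\psi_2dw_2$. Since $f^*\psi$ is holomorphic, $\psi_2$ is bounded and $\psi_1=O(|w_1|^{1/m-1})$. So both extend holomorphically across $D$ at this point. By the identity principle for the Laurent coefficients along $D$, and by Hartogs' theorem, $\psi$ extends to $B$. As $B$ is projective, $\psi$ is closed, and so is $\varphi$.

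\medskip

\noindent\emph{The case $a(X)=1$.}
Let $\Sigma$ be the space of the sections $s_\varphi$, and let $\Sigma_0$ be the subspace of the flat ones, so that $\nu(X)=\dim\Sigma/\Sigma_0$. We may assume that $\Sigma\neq0$. By Lemma \ref{lem:restriction}, there are closed real $1$-forms $\alpha,\beta$ on $X$ whose classes on $F$ are independent. We use the same letters for the corresponding flat sections of $\V$.

A prime denotes the derivative in a local coordinate $z$ and in a flat frame. Recall that $s(z),s'(z)\in H_z$ for $s\in\Sigma$, and that $\dim H_z\leq2$. We also use the following remark. If a non-zero holomorphic multivector is proportional to its derivative at the general point, then it is a scalar function times a constant multivector.

We distinguish four cases.
\begin{enumerate}
\item \emph{There are $s_1,s_2\in\Sigma$ with $s_1\wedge s_2\not\equiv0$.}
Then $s_1\wedge s_2$ is proportional to its derivative. So there is a local sub-system $\mathbb H\subset\V$ of rank two with $\mathbb H_z=H_z$ for general $z$, and it contains all the sections in $\Sigma$. By Lemma \ref{lem:fibre}, $\V=\mathbb H\oplus\overline{\mathbb H}$. Write $\alpha=e+\overline e$, where $e$ is a non-zero flat section of $\mathbb H$. By Lemmas \ref{lem:bounded} and \ref{lem:line}, the image of $\Sigma$ in the sections of $\mathbb H/\C e$ has dimension at most one. An element of the kernel has the form $g\,e$, with $g$ a bounded holomorphic function on $B^0$. So $g$ is constant, and the kernel lies in $\Sigma_0$. Hence $\nu(X)\leq1$.
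\end{enumerate}
From now on, every element of $\Sigma$ is a meromorphic multiple of one non-zero section $s=s_\varphi$. Set $\sigma:=s\wedge s'$.
\begin{enumerate}
\setcounter{enumi}{1}
\item \emph{We have $\sigma\equiv0$.}
Then $s$ spans a local system of rank one, and $\dim\Sigma\leq1$ by Lemmas \ref{lem:bounded} and \ref{lem:line}.

\item \emph{We have $\sigma\not\equiv0$ and $\alpha\wedge\beta\wedge\sigma\equiv0$.}
Let $t$ be the image of $s$ in $\V/\langle\alpha,\beta\rangle$, so that $t\wedge t'\equiv0$. We have $t\not\equiv0$: otherwise $H_z=\langle s,s'\rangle$ would contain the real vector $\alpha$ for general $z$. So $t$ spans a local system of rank one, and $\Sigma$ embeds in the space of its bounded sections. Again $\dim\Sigma\leq1$.

\item \emph{We have $\alpha\wedge\beta\wedge\sigma\not\equiv0$.}
By Lemma \ref{lem:fibre}, $\V$ has rank four, and integration over $F$ identifies $\Lambda^4\V$ with $\C$. Set
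$$ \Phi \;:=\; \int_F\sigma\wedge\overline\sigma \;, \qquad p \;:=\; \int_F\alpha\wedge\beta\wedge\sigma \;. $$
The function $p$ is holomorphic and not identically zero. By \eqref{eq:derivative}, the image of $\sigma(z)$ in $H^2(F_z;\C)$ is the class of the holomorphic $2$-form $\Omega_z:=(\varphi\wedge\xi)|_{F_z}$. Where $\sigma\neq0$, the vectors $s,s',\overline s,\overline{s'}$ form a basis of $\V$, and $\Phi=\int_{F_z}\Omega_z\wedge\overline\Omega_z>0$. The function $G:=|p|^2/\Phi$ does not depend on the coordinate $z$, and it is defined off a discrete subset of $B^0$. It is bounded: by the Cauchy--Schwarz inequality and (V),
$$ G(z) \;\leq\; \int_{F_z}(\alpha\wedge\beta)^{0,2}\wedge(\alpha\wedge\beta)^{2,0} \;\leq\; \mathrm{const}\cdot\operatorname{vol}(F_z) \;\leq\; \mathrm{const} \;. $$

Write $s''=h+c_1\overline s+c_2\overline{s'}$ with $h\in\langle s,s'\rangle$. Then $\sigma'=c\,\sigma+\tau$, where $c$ is a scalar and $\tau:=s\wedge(c_1\overline s+c_2\overline{s'})$. We have
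$$ \tau\wedge\overline\sigma \;=\; 0 \;, \qquad \tau\wedge\overline\tau \;=\; |c_2|^2\,s\wedge\overline{s'}\wedge\overline s\wedge s' \;=\; -|c_2|^2\,\sigma\wedge\overline\sigma \;. $$
Consequently,
$$ \frac{\partial^2\log\Phi}{\partial z\,\partial\overline z} \;=\; \frac{\Phi\int_F\sigma'\wedge\overline{\sigma'}-\big|\int_F\sigma'\wedge\overline\sigma\big|^2}{\Phi^2} \;=\; -|c_2|^2 \;. $$
Thus $\log G$ is subharmonic and bounded above. It extends across the zeros of $\sigma$, and then across $B\setminus B^0$, so it is a finite constant. Hence $c_2\equiv0$, that is, $s\wedge s'\wedge s''\wedge\overline s\equiv0$. Differentiating with respect to $\overline z$ gives $s\wedge s'\wedge s''\wedge\overline{s'}\equiv0$, that is, $c_1\equiv0$.

Therefore $\sigma'=c\,\sigma$, and there is a local sub-system $\mathbb H$ of rank two with $\mathbb H_z=H_z$ for general $z$. The argument of case (1) now gives $\nu(X)\leq1$. \qedhere
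\end{enumerate}
\end{proof}

\section{The two pairs of invariants in higher dimension}

Both relations depend on the fibres of the algebraic reduction being at most surfaces. They disappear as soon as a fibre can be a quotient of $\SL(2,\C)$.

\begin{prop}\label{prop:higher}
Let $n\geq4$. In dimension $n$, there is no non-zero universal polynomial relation between $\lambda$ and $h^{n,0}$, nor between $\lambda$ and $\nu$.
\end{prop}

\begin{proof}
It suffices to find infinitely many values of $\lambda$ for each of which the other invariant is unbounded. Let $G:=\SL(2,\C)$, and let $\Gamma\subset G$ be a cocompact lattice. The product of $G/\Gamma$, of $C_g$, and of a torus of dimension $n-4$ has $\lambda=b_1(\Gamma)$ and $h^{n,0}=g$. This settles the first pair.

For the second pair, fix $\ell\geq1$. Let $M$ be the quotient of $(\C^2\setminus\{0\})\times G/\Gamma$ by the action of $\C^*$ given by
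$$ t\cdot(\zeta,\gamma\Gamma) \;:=\; \big(t\zeta,\,\operatorname{diag}(t^\ell,t^{-\ell})\,\gamma\Gamma\big) \;. $$
It is a bundle over $\PP^1$ with fibre $G/\Gamma$. Its universal cover is a $G$-bundle over $\PP^1$, and $\pi_1(M)=\Gamma$. A closed holomorphic $1$-form on $M$ vanishes on the fibres, so it comes from $\PP^1$ and is zero. Hence $\lambda(M)=b_1(\Gamma)$.

The lower left entry $\theta$ of $d\gamma\cdot\gamma^{-1}$ is a holomorphic $1$-form on $G/\Gamma$. It vanishes along the orbits of the diagonal subgroup, and $t$ multiplies it by $t^{-2\ell}$. So $Q(\zeta)\,\theta$ descends to $M$ for every homogeneous polynomial $Q$ of degree $2\ell$. This gives $\nu(M)\geq2\ell+1$. We conclude by taking $M\times\PP^{n-4}$.
\end{proof}

\begin{rmk}
We have not determined the whole ideal $I_3$, and we do not know whether $I_n=I_n^{\mathrm{lin}}$ for some $n\geq4$.
\end{rmk}

\end{document}
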